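\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cpn}{\mathbb{P}^{N}}
\newcommand{\dl}{\partial}
\newcommand{\dlb}{\overline{\partial}}
\newcommand{\om}{\omega}
\newcommand{\vps}{\varphi_{\sigma}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ipi}{\frac{\sqrt{-1}}{2\pi}}
\newcommand{\deps}{\frac{d}{d\epsilon}\Big|_{\epsilon=0}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Duality and a Gaussian Integral]{Projective Duality, Energy, and a Gaussian Integral}
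\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55, 14N05}
\keywords{Discriminants, Bott-Chern forms, Mahler measure, projective duality.}

\begin{abstract}
Let $X\hookrightarrow\cpn$ be a smooth variety whose projective dual is a
hypersurface $\{\Delta_X=0\}$. S.~T.~Paul proved that the logarithm of the norm
of $\sigma\cdot\Delta_X$ is the Donaldson functional of a Koszul complex on $X$,
restricted to the Bergman metrics. We give a short and elementary proof. When the
Hermitian form on $\C^{N+1}$ is varied in a direction of rank one, the derivatives
of the two sides are the same Gaussian integral over the conormal bundle of $X$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X\hookrightarrow\cpn$ be a smooth complex projective variety of dimension $n$,
with the Fubini-Study form $\om$. The group $G=SL(N+1,\C)$ moves $\om$ through the
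\emph{Bergman metrics} $\om+\ipi\dl\dlb\vps$, where
$\vps=\log(|\sigma z|^2/|z|^2)$. The behavior of energy functionals on these
metrics links the existence of canonical K\"ahler metrics to stability. Since
Tian's work on hypersurfaces \cite{tian94}, a standard way to determine that behavior
has been to write the energy in terms of the norm of a polynomial attached to $X$.
The model concerns the Aubin energy $F^0_\om$ and the Cayley-Chow form $R_X$.

\begin{theorem*}[Zhang \cite{zhang}, Paul \cite{paul04}]
For a suitable norm and all $\sigma\in G$,
\begin{align}\label{chow}
-(n+1)\deg(X)F^0_\om(\vps)=\log\frac{\|\sigma\cdot R_X\|^2}{\|R_X\|^2}\ .
\end{align}
\end{theorem*}

The Aubin energy contains no curvature term. To reach functionals that do, Paul
\cite{paul08} replaced $R_X$ by the \emph{$X$-discriminant} $\Delta_X$, the equation
of the variety $X^\vee$ of tangent hyperplanes. The main theorem of \cite{paul08}
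identifies the corresponding energy as a Donaldson functional, in the sense of
\cite{don87,tian00}. It reappears as the Main Lemma of \cite{paul12}, where it
leads to Paul's formula for the Mabuchi energy.

The proof in \cite{paul08,paul12} compares the complex Hessians of the two sides on
$G$. It uses invariant forms on a Grassmannian, direct images of currents, and a
continuous potential constructed by Tian \cite{tian97}. The outcome is that the two
sides differ by a pluriharmonic function, which is then removed by a growth
argument on a compactification of $G$ (see the account in
\cite[Section 3]{westrich}). Paul and Sergiou \cite{ps19} treat families by means
of determinants of direct images and Euler-Green currents, and they too arrive at
an identity up to a pluriharmonic term. Another approach is through Deligne
pairings. Kapadia \cite{kapadia} carried this out for the hyperdiscriminant,
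following Zhang, and a recent preprint of Reboulet \cite{reboulet} concerns Deligne
pairings for projective duals.\footnote{We know \cite{reboulet} only by its title
and bibliography, so we cannot compare the arguments in detail.}

Our proof compares \emph{first} derivatives, so that no pluriharmonic function
appears. We regard both sides as functions of a Hermitian form $h$ on $\C^{N+1}$
and proceed as follows.
\begin{enumerate}
\item By linearity it is enough to vary $h$ in a direction $\ell\otimes\bar\ell$
of rank one.
\item In that direction, Jensen's formula in one variable turns the derivative of
the log norm into a Gaussian integral over the cone on $X^\vee$.
\item That cone is birational to a vector bundle over $X$. The Gaussian integral
over a fiber is the integrand of the derivative of the Donaldson functional.
\end{enumerate}
Currents, compactifications, and intersection bundles are not needed.

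The ingredients have precedents. Our norm is the Mahler measure, familiar from the
theory of heights \cite{bost} and used for discriminants in \cite{kapadia,ps19}.
Differentiating such a norm and comparing with the variation of an energy is a
known method for the Chow form; see \cite{phongsturm}. Step (3) is a weighted
holomorphic version of the Kac-Rice computation that exhibits the Euler form as the
expected zero locus of a Gaussian section, due to Nicolaescu and Savale
\cite{nicsav,nic}; compare \cite{mq,sz}. What we add is the reduction to rank one,
which lets these ideas prove the theorem in a single computation.

\section{Statement of Results}
For a nonzero homogeneous polynomial $P$ on $(\C^{N+1})^\vee$ put
\begin{align}\label{norm}
\log\|P\|^2:=\int_{(\C^{N+1})^\vee}\log|P(f)|^2\,d\gamma(f)\ ,
\end{align}
where $\gamma$ is the standard Gaussian probability measure, and put $\|0\|:=0$.
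The group acts by $(\sigma\cdot P)(f)=P(f\circ\sigma)$, and $e$ is its identity.

\begin{theorem}[Paul \cite{paul08}]\label{main}
Let $X\hookrightarrow\cpn$ be smooth and irreducible of dimension $n$. Suppose that
$X^\vee$ is a hypersurface, with irreducible equation $\Delta_X$ of degree $d^\vee$.
Let $K^\bullet$ be the Koszul complex \eqref{koszul}, with any twist
$m\in\mathbb{Z}$, and let $H^\bullet(\sigma)$ be the smooth family of metrics on it
induced by $|\sigma z|^2$. Then $\|\cdot\|$ is a continuous norm on the polynomials
of degree $d^\vee$, and for every $\sigma\in G$
\begin{align}\label{formula}
D_{K^\bullet}(\Ch_{n+1};H^\bullet(e),H^\bullet(\sigma))
=\log\frac{\|\sigma\cdot\Delta_X\|^2}{\|\Delta_X\|^2}\ .
\end{align}
\end{theorem}

\begin{remark}
The complex and its metrics are those of \cite{paul08}, except that we shift the
degrees by $n+1$. The shift multiplies $D_{K^\bullet}$ by $(-1)^{n+1}$, and our
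grading is the one that gives the sign in \eqref{formula}. Linear normality,
assumed in \cite{paul08}, is not required.
\end{remark}

As in \cite{paul08}, a \emph{continuous norm} is a Hermitian norm multiplied by
$e^{\theta}$, where $\theta$ is a continuous function on the projective space of
polynomials. The triangle inequality is not part of this notion. A reader who
prefers a norm in the strict sense may use the following version.

\begin{corollary}\label{hermitian}
Let $\|\cdot\|'$ be any Hermitian norm on the polynomials of degree $d^\vee$. Then
\eqref{formula} holds for $\|\cdot\|'$ up to an error that is bounded on $G$. If
$m\geq1$, it holds exactly once the metric on $K^0$ is multiplied by a suitable
smooth positive function of $\sigma$ alone.
\end{corollary}

Sections 3, 4 and 5 fix the notation, the complex, and the functional. The proofs
of Theorem \ref{main} and its corollary occupy Section 6. Section 7 records two
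by-products.

\section{Preliminaries and Notations}
Write $V=\C^{N+1}$. For a form $\alpha$ of type $(k,0)$ set
\[
\vol(\alpha):=(\sqrt{-1})^{k^2}(2\pi)^{-k}\,\alpha\wedge\bar\alpha\ ,
\]
so that $\vol(\alpha\wedge\beta)=\vol(\alpha)\wedge\vol(\beta)$. The standard
Gaussian measure on $\C^k$ is
$d\gamma(a)=e^{-|a|^2}\vol(da_1\wedge\dots\wedge da_k)$. On $\C$ it is
$e^{-r}dr\,d\phi/2\pi$, where $a=\sqrt{r}\,e^{\sqrt{-1}\phi}$. Hence
$\int a^k\bar a^l\,d\gamma=k!\,\delta_{kl}$, and this gives \emph{Wick's formula}
\begin{align}\label{wick}
\int a_{\alpha_1}\bar a_{\beta_1}\cdots a_{\alpha_n}\bar a_{\beta_n}\,d\gamma(a)
=\#\{\tau\in S_n\mid \beta_{\tau(i)}=\alpha_i\ \text{for all } i\}\ .
\end{align}
Indeed, both sides equal $\prod_\alpha k_\alpha!$ if each index $\alpha$ occurs the
same number $k_\alpha$ of times in the two lists, and both vanish otherwise.

Let $\cP$ be the open convex cone of positive definite Hermitian forms on $V$. It
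contains the forms $h_\sigma(v,w):=\langle\sigma v,\sigma w\rangle$. Given
$h\in\cP$, an $h$-orthonormal basis $v_0,\dots,v_N$ provides coordinates
$a_j=f(v_j)$ on $V^\vee$. The norm $|f|_h^2=\sum|a_j|^2$ and the Gaussian measure
$\gamma_h$ in these coordinates do not depend on the basis. The form
$\Omega:=da_0\wedge\dots\wedge da_N$ depends on it only through a constant of
modulus one. For a homogeneous polynomial $P\neq0$ define
\[
\M(P,h):=\int_{V^\vee}\log|P|^2\,d\gamma_h\ .
\]
As $\log|P|$ is locally integrable and $P$ is homogeneous, $\log|P|$ is integrable
against any polynomial times a Gaussian. So $\M(P,h)$ is finite and smooth in $h$.
The map $f\mapsto f\circ\sigma$ carries $\gamma=\gamma_{h_e}$ to
$\gamma_{h_\sigma}$, and therefore
\begin{align}\label{orbit}
\log\|\sigma\cdot P\|^2=\M(P,h_\sigma)\ .
\end{align}

\section{The complex $K^{\bullet}$}
Let $E\subset X\times V$ be the bundle of rank $n+1$ whose fiber $E_x$ is the tangent
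space to the affine cone on $X$ along the line $x$. It is the dual of the jet bundle
$J_1(\cO_X(1))$. Fix $m\in\mathbb{Z}$ and put
\begin{align}\label{koszul}
K^{-j}:=\textstyle\bigwedge^jE\otimes\cO_X(m)\ ,\qquad 0\leq j\leq n+1\ .
\end{align}
The differential is contraction with a fixed generic $f\in V^\vee$; it does not enter
the functional. Each $h\in\cP$ restricts to metrics on the subbundles $E$ and
$\cO_X(-1)$ of $X\times V$, and so induces a metric on every $K^{-j}$. For
$h=h_\sigma$ these metrics are, by definition, $H^\bullet(\sigma)$.

The (affine) conormal bundle of $X$ is
\[
I:=\{(x,f)\in X\times V^\vee\mid f|_{E_x}=0\}\ .
\]
It is a vector bundle of rank $N-n$ over $X$, so its total space has dimension $N$.
The projection $p:I\to V^\vee$ has image $Z:=\{\Delta_X=0\}$, which also has
dimension $N$. We recall the classical consequence of biduality that we need
(see \cite[Chapter 1]{gkz}), together with its proof.

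\begin{lemma}\label{birational}
The map $p$ is biholomorphic over a dense Zariski open subset of $Z$.
\end{lemma}
\begin{proof}
By generic smoothness, $p$ is a local biholomorphism over a smooth dense Zariski open
set $Z_0\subset Z$. Let $s$ be a local holomorphic frame of $\cO_X(-1)$, viewed as a
map to $V$. Both $s$ and its first derivatives lie in $E$, so $f(s)=0$ and $f(ds)=0$
on $I$. Differentiating the first equation gives $(df)(s)=0$. Thus, if $(x,f)\in I$
and $f\in Z_0$, the hyperplane $T_fZ=\operatorname{im}(dp)$ is the annihilator of the
line $x$. So $f$ determines $x$.
\end{proof}

\section{Bott-Chern Forms}
Let $H_t$ be a path of Hermitian metrics on a holomorphic vector bundle $W$ over $X$,
written as Gram matrices in a local holomorphic frame. Put
\[
U:=\dot H_tH_t^{-1}\ ,\qquad R:=\ipi\,\dlb\big((\dl H_t)H_t^{-1}\big)\ .
\]
With $\Ch_{n+1}(A)=\Tr(A^{n+1})/(n+1)!$, the \emph{Donaldson functional} is
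\begin{align}\label{donaldson}
\begin{split}
D_W(\Ch_{n+1};H_0,H_1)&:=-\frac{1}{n!}\int_0^1\!\int_X\Tr(UR^n)\,dt\\
&\phantom{:}=\int_0^1\!\int_X\deps\Ch_{n+1}(R-\epsilon U)\,dt\ .
\end{split}
\end{align}
It depends only on the endpoints of the path \cite{bottchern,don87,bgs}. For a complex
one sets $D_{K^\bullet}:=\sum_i(-1)^iD_{K^i}$.

Take the path induced by a path $h_t$ in $\cP$. Let $A$ and $\lambda$ denote
$R-\epsilon U$ for $E$ and for $\cO_X(m)$ respectively. For $K^{-j}$ this matrix is
$A^{(j)}+\lambda$, where $A^{(j)}$ is the derivation of $\bigwedge^jE$ induced by $A$.
We have the identity of power series (of Borel and Serre)
\[
\sum_{j=0}^{n+1}(-1)^j\Tr\exp(A^{(j)}+\lambda)=e^{\lambda}\det(1-e^{A})\ ,
\]
as one sees on diagonal matrices. Its part of degree $n+1$ is $\det(-A)$. From now on
$U$ refers to $E$, and $\Theta:=-R$ also refers to $E$. Setting
\[
\Phi_h(\dot h):=\deps\det(\Theta+\epsilon U)\ ,
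\]
an $(n,n)$ form on $X$ that is linear in $\dot h$, we obtain
\begin{align}\label{variation}
D_{K^\bullet}(\Ch_{n+1};H^\bullet(e),H^\bullet(\sigma))
=\int_0^1\!\int_X\Phi_{h_t}(\dot h_t)\,dt
\end{align}
for any path $h_t$ in $\cP$ from $h_e$ to $h_\sigma$.

\section{Proof of the Main Theorem}
By \eqref{orbit} and \eqref{variation}, formula \eqref{formula} results from
integrating the next identity along the segment from $h_e$ to $h_\sigma$.

\begin{proposition}\label{key}
For every $h\in\cP$ and every Hermitian form $\dot h$ on $V$,
\[
\deps\M(\Delta_X,h+\epsilon\dot h)=\int_X\Phi_h(\dot h)\ .
\]
\end{proposition}

\noindent\emph{Proof.}
Both sides are linear in $\dot h$. The forms
$(\ell\otimes\bar\ell)(v,w):=\ell(v)\overline{\ell(w)}$, with $\ell\in V^\vee$ and
$|\ell|_h=1$, span the Hermitian forms. By density, so do those with
$\Delta_X(\ell)\neq0$. We may therefore assume that
\[
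\dot h=\ell\otimes\bar\ell\ ,\qquad|\ell|_h=1\ ,\qquad\Delta_X(\ell)\neq0\ .
\]
View $\ell$ as a constant vector field on $V^\vee$, and introduce the $(N,N)$ form
\[
\mu:=e^{-|f|_h^2}\vol(\iota_\ell\Omega)\ .
\]
It is nonnegative, and it does not depend on the orthonormal basis used to define
$\Omega$. The two lemmas below compute with it in two different bases.

\begin{lemma}\label{jensen}
$\displaystyle\deps\M(\Delta_X,h+\epsilon\,\ell\otimes\bar\ell)=\int_Z\mu$ .
\end{lemma}
\begin{proof}
Choose the basis so that $\ell=(1,0,\dots,0)$, and write $a'=(a_1,\dots,a_N)$. Then
$\iota_\ell\Omega=da_1\wedge\dots\wedge da_N$. Any homogeneous $P$ with
$P(\ell)\neq0$ factors as
\[
P(a_0,a')=P(\ell)\prod_k\big(a_0-\zeta_k(a')\big)\ .
\]
The measure $\gamma_{h+\epsilon\ell\otimes\bar\ell}$ is the image of $\gamma_h$ under
$a_0\mapsto\sqrt{1+\epsilon}\,a_0$. By Jensen's formula, the mean of
$\log|a_0-\zeta|^2$ over the circle $|a_0|^2=r$ is $\log\max\{r,|\zeta|^2\}$. Hence
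\begin{multline}\label{roots}
\M(P,h+\epsilon\,\ell\otimes\bar\ell)=\log|P(\ell)|^2\\
+\int_{\C^N}\int_0^\infty\sum_k\log\max\{(1+\epsilon)r,|\zeta_k(a')|^2\}\,
e^{-r}dr\,d\gamma(a')\ .
\end{multline}
Each summand is $2$-Lipschitz in $\epsilon$ for $|\epsilon|\leq\frac12$. Its
derivative at $\epsilon=0$ is $1$ if $r>|\zeta_k|^2$ and $0$ if $r<|\zeta_k|^2$. By
dominated convergence, the derivative of \eqref{roots} at $\epsilon=0$ is
\begin{align}\label{sheets}
\int_{\C^N}\sum_ke^{-|\zeta_k(a')|^2-|a'|^2}\vol(da_1\wedge\dots\wedge da_N)\ .
\end{align}
Now take $P=\Delta_X$. It is irreducible, so its roots $\zeta_k(a')$ are distinct for
$a'$ outside a proper algebraic subset. There the graphs $a_0=\zeta_k(a')$ are the
sheets of the covering $Z\to\C^N$. Thus \eqref{sheets} equals $\int_Z\mu$.
\end{proof}

\begin{lemma}\label{fiber}
The integral of $p^*\mu$ along the fibers of $I\to X$ is
$\Phi_h(\ell\otimes\bar\ell)$.
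\end{lemma}
\begin{proof}
Fix $x\in X$. This time choose the orthonormal basis so that $v_0,\dots,v_n$ span
$E_x$ and $\ell(v_1)=\dots=\ell(v_n)=0$. The indices $\alpha,\beta$ will run from
$n+1$ to $N$. Near $x$ the bundle $E$ has a holomorphic frame
\[
v_i+\sum_\alpha b_{i\alpha}v_\alpha\quad(0\leq i\leq n)\ ,\qquad b(x)=0\ ,
\]
whose Gram matrix is $1+bb^*$. At the point $x$ we therefore have
\[
\Theta_{ij}=\ipi\sum_\alpha db_{i\alpha}\wedge d\bar b_{j\alpha}\ ,\qquad
U=\operatorname{diag}(|\ell(v_0)|^2,0,\dots,0)\ ,
\]
and so
\begin{align}\label{minor}
\Phi_h(\ell\otimes\bar\ell)=|\ell(v_0)|^2\det(\Theta_{ij})_{1\leq i,j\leq n}\ .
\end{align}

The equations of $I$ are $a_i=-\sum_\alpha b_{i\alpha}a_\alpha$ for $0\leq i\leq n$,
and the $a_\alpha$ are fiber coordinates. At the points of the fiber $I_x$ this gives
\[
a_i=0\ ,\qquad p^*da_i=-\eta_i\ ,\qquad\text{where}\quad
\eta_i:=\sum_\alpha a_\alpha\,db_{i\alpha}\ .
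\]
Consider the pullback of
\[
\iota_\ell\Omega=\sum_{j=0}^N(-1)^j\ell(v_j)\,
da_0\wedge\dots\wedge\widehat{da_j}\wedge\dots\wedge da_N\ .
\]
The terms with $1\leq j\leq n$ vanish by the choice of basis. Those with $j>n$
contain $\eta_0\wedge\dots\wedge\eta_n$, which is zero because $\dim X=n$. Only the
term $j=0$ survives, so that along $I_x$
\begin{align}\label{pullback}
p^*\mu=|\ell(v_0)|^2\,\vol(\eta_1\wedge\dots\wedge\eta_n)\wedge
d\gamma(a_{n+1},\dots,a_N)\ .
\end{align}
Expand the $\eta_i$ and apply \eqref{wick}. This yields
\begin{align*}
\int\vol(\eta_1\wedge\dots\wedge\eta_n)\,d\gamma
&=\sum_{\tau\in S_n}\ \sum_{\alpha_1,\dots,\alpha_n}\ \bigwedge_{i=1}^n
\ipi\,db_{i\alpha_i}\wedge d\bar b_{i\alpha_{\tau^{-1}(i)}}\\
&=\sum_{\tau\in S_n}\sgn(\tau)\bigwedge_{i=1}^n\Theta_{i\tau(i)}
=\det(\Theta_{ij})_{1\leq i,j\leq n}\ .
\end{align*}
The sign arises from permuting the $n$ one-forms $d\bar b$ so that
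$d\bar b_{\tau(i)\alpha_i}$ follows $db_{i\alpha_i}$. Thus the integral of
\eqref{pullback} over $I_x$ is \eqref{minor}.
\end{proof}

Proper algebraic subsets have measure zero and $\mu\geq0$. So Lemma
\ref{birational}, Tonelli's theorem, and Lemma \ref{fiber} give
\[
\int_Z\mu=\int_Ip^*\mu=\int_X\Phi_h(\ell\otimes\bar\ell)\ .
\]
With Lemma \ref{jensen} this proves Proposition \ref{key}, and hence
\eqref{formula}. \qed

\medskip
It remains to check that $\|\cdot\|$ is a continuous norm. Clearly
$\|cP\|=|c|\,\|P\|$, so we need only show that $\M(P,h_e)$ is continuous at each
$P_0\neq0$. Choose a unit vector $\ell$ with $P_0(\ell)\neq0$ and use \eqref{roots}
with $h=h_e$ and $\epsilon=0$. For $P$ near $P_0$ the unordered roots vary
continuously with $P$, and by homogeneity $|\zeta_k(a')|\leq C|a'|$ with $C$
independent of $P$. Each summand then lies between the integrable functions $\log r$
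and $\log(r+C^2|a'|^2)$, and dominated convergence applies. Theorem \ref{main} is
proved. \qed

\begin{proof}[Proof of Corollary \ref{hermitian}]
The function $\log(\|P\|'/\|P\|)$ is continuous on a compact projective space, hence
bounded. So the error
\[
c(\sigma):=\log\frac{\|\sigma\cdot\Delta_X\|'^{\,2}}{\|\Delta_X\|'^{\,2}}
-\log\frac{\|\sigma\cdot\Delta_X\|^2}{\|\Delta_X\|^2}
\]
is bounded. It is smooth by \eqref{orbit}, and $c(e)=0$. Let $\kappa=m^n\deg(X)/n!$.
By \eqref{donaldson}, multiplying the metric on $K^0=\cO_X(m)$ by
$\exp(-c(\sigma)/\kappa)$ adds $c(\sigma)$ to the functional.
\end{proof}

\section{Further Remarks}
Take $\dot h=h$ in Proposition \ref{key}. Then $U$ is the identity, while
$\M(\Delta_X,th)=\M(\Delta_X,h)+d^\vee\log t$. We recover the classical degree formula
\[
d^\vee=\int_Xc_n\big(J_1(\cO_X(1))\big)\ .
\]

The proof of Proposition \ref{key} used only that $E$ is a holomorphic subbundle of
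rank $n+1$ of a trivial bundle and that $p$ is birational onto a hypersurface. Both
conditions also hold for $E=\cO_X(-1)^{\oplus(n+1)}\subset X\times V^{\oplus(n+1)}$,
where the hypersurface is $\{R_X=0\}$ (see \cite[Chapter 3]{gkz}). Along the forms
$h_t^{\oplus(n+1)}$, with Bergman potentials $\varphi_t$ and metrics $\om_t$, one has
$\det(\Theta+\epsilon U)=(\om_t+\epsilon\dot\varphi_t)^{n+1}$. Therefore
\[
\log\frac{\|\sigma\cdot R_X\|^2}{\|R_X\|^2}
=(n+1)\int_0^1\!\int_X\dot\varphi_t\,\om_t^n\,dt\ ,
\]
which is \eqref{chow}.

\end{document}
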